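# Critical temperature for dynamical mass generation in quenched Quantum Electrodynamics with all Matsubara frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schwinger-Dyson equation (SDE) for the fermion mass in quenched quantum electrodynamics (qQED) at finite temperature, with a bare vertex and unit wave function renormalization. All Matsubara frequencies and the full momentum dependence are kept. A sharp Hardy inequality on the thermal cylinder shows that no mass is generated at any temperature unless $\alpha>\alpha_c=\pi/(3+\xi)$. The zeroth mode approximation misses this value by exactly a factor of two. For $\alpha>\alpha_c$ there is a single continuous transition. As $\alpha\to\alpha_c$, we prove that $T_c\simeq C\Lambda\exp(-\pi/\sqrt{\alpha/\alpha_c-1})$, with $6.32<C<6.76$ for a sharp cutoff $\Lambda$. The ratio of $T_c$ to the vacuum mass tends to a number between $1.08$ and $1.26$, independent of the gauge parameter and of the cutoff profile.

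## I. Introduction

Massless fermions can acquire a mass when their gauge interaction is strong enough. In qQED at zero temperature, the ladder SDE predicts this above a critical coupling [1], and close to that coupling the mass obeys Miransky's exponential law [2]. A heat bath is expected to undo the effect. The SDE then becomes an infinite system, with one equation for each Matsubara frequency.

Ayala and Bashir [3] kept only the lowest frequency and found a critical temperature numerically. With further approximations, they argued that the other frequencies do not alter the picture, and that the mass is thermal and insensitive to the ultraviolet. Other studies are numerical. They include instantaneous exchange, screening or wave function renormalization [4–7], and find a continuous transition, with fitted exponents near $1/2$ in [5]. The region near the critical coupling is hard to reach in this way, because the number of frequencies needed diverges [7]. Scaling arguments suggest that $T_c$ follows the vacuum mass there [8], but they do not fix the ratio. Rigorous ratios are known in BCS theory [9], and rigorous existence results are available for vacuum gap equations [1,10]. We know of no comparable determination of $T_c$ in qQED.

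In this paper we treat the Matsubara equation of Ref. [3] with an ultraviolet cutoff and no further approximation. Let $\xi>-3$ be the gauge parameter, and put

$$\lambda=\frac{(3+\xi)\alpha}{\pi},\qquad \nu=\sqrt{\lambda-1}.$$

We prove the following.

**(i)** For $\lambda\le1$, the only solution is $M=0$, at every temperature and cutoff. For $\lambda>1$, a nonzero solution exists if and only if $T<T_c$, where $T_c$ is proportional to $\Lambda$. Positive solutions vanish like $(T_c-T)^{1/2}$.

**(ii)** As $\lambda\to1^+$,

$$T_c=\frac4\pi e^{\gamma-1+t_0}\,\Lambda e^{\sigma_\chi-\pi/\nu}\,[1+O(\nu^2)],\qquad 1.025<t_0<1.091. \tag{1}$$

Here $\gamma$ is Euler's constant and $t_0$ is defined in Eq. (11). The number $\sigma_\chi$ depends only on the cutoff profile, and equals $1$ for a sharp cutoff.

**(iii)** If $M_0$ is the mass function at zero momentum and zero temperature, then

$$\lim_{\lambda\to1^+}\frac{T_c}{M_0}=\frac4\pi e^{\gamma-1+t_0-\delta}\in(1.08,\,1.26), \tag{2}$$

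where $\delta$ is defined in Eq. (18).

Section II reduces the phase boundary to a linear problem, and Sec. III solves that problem for the zeroth mode. In Sec. IV we sum over all frequencies. Section V compares the result with the vacuum theory, Sec. VI bounds the two constants, and Sec. VII contains our conclusions.

## II. The mass function and the phase boundary

Let $K=(\omega_n,\mathbf k)$, with $\omega_n=(2n+1)\pi T$, and write

$$\int_K=T\sum_n\int\frac{d^3k}{(2\pi)^3},\qquad \mathcal K[f](P)=4\pi^2\int_K\frac{f(K)}{(P-K)^2}.$$

The equation of Ref. [3], with a cutoff, is

$$M=\lambda\,\mathcal K\Big[\frac{\chi M}{K^2+M^2}\Big],\qquad \chi=\chi(K/\Lambda). \tag{3}$$

The profile $\chi$ is nonincreasing, positive on $[0,1)$ and zero beyond $1$. It equals $1$ on $[0,a)$ for some $0<a\le1$, and the sharp cutoff has $a=1$. Solutions are real and bounded. We use units $\pi T=1$, so that temperature enters only through $\Lambda$. For $\Lambda\le1$ no mode survives.

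For $\Lambda>1$, the region $K<\Lambda$ is a finite union of three-dimensional balls. On it the kernel is positive, symmetric and weakly singular. By the Perron-Frobenius theorem for compact operators, the equation

$$\Phi=\lambda_c(\Lambda)\,\mathcal K[\chi\Phi/K^2]$$

has a positive solution, unique up to a factor. It is therefore even in $\omega$ and rotation invariant. Integrating against $\chi\Phi/K^2$ gives a test that we use repeatedly. For bounded $f\ge0$, not zero on $K<\Lambda$,

$$f\le\lambda\mathcal K[\chi f/K^2]\ \Rightarrow\ \lambda\ge\lambda_c,\qquad f\ge\lambda\mathcal K[\chi f/K^2]\ \Rightarrow\ \lambda\le\lambda_c. \tag{4}$$

The hypotheses are needed only for $P<\Lambda$.

As in BCS theory [9], the linear problem decides whether there is a gap. If $M\neq0$ solves Eq. (3), then $|M|$ satisfies the first inequality strictly, so $\lambda>\lambda_c$.

Conversely, suppose that $\lambda>\lambda_c$, and let $\bar M=\lambda\sup\mathcal K[\chi/2K]$. The function $M/(K^2+M^2)$ is unimodal in $M$ and at most $1/2K$. For small $\epsilon$, its minimum on $\epsilon\Phi\le M\le\bar M$ is at the lower end, where it exceeds $(\lambda_c/\lambda)\epsilon\Phi/K^2$. The right side of Eq. (3) thus maps this set compactly into itself, and Schauder's theorem gives a positive solution.

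We next examine the threshold. Write $f\asymp g$ when $f/g$ lies between positive constants, locally uniformly in $\Lambda>1$. The kernel is bounded below, and its fourth iterate is bounded above. Hence $\sup M\asymp\inf M$ on $P\le\Lambda$ for positive solutions, and the same holds for $\Phi$. Testing Eq. (3) with $\Phi$ gives

$$\int_K\chi\Phi M\,\frac{M^2-(\lambda/\lambda_c-1)K^2}{K^2(K^2+M^2)}=0,$$

so $M^2\asymp\lambda/\lambda_c-1$. For two nearby cutoffs $\Lambda<\tilde\Lambda$, the symmetry of $\mathcal K$ gives

$$\frac{\lambda_c(\Lambda)}{\lambda_c(\tilde\Lambda)}-1=\frac{\int_K(\tilde\chi-\chi)\Phi\tilde\Phi/K^2}{\int_K\chi\Phi\tilde\Phi/K^2}\asymp\tilde\Lambda-\Lambda .$$

The last step holds because $\chi$ is a mixture of sharp cutoffs, and the volume of $K<\Lambda$ has a positive continuous derivative.

Thus $\lambda_c$ is continuous and strictly decreasing. It diverges as $\Lambda\to1$, since the region of integration shrinks to zero. This proves (i), once we show that $\lambda_c(\infty)=1$.

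## III. Zeroth mode approximation

Keeping only $n=0$, and removing the cutoff, the linear equation is

$$\Phi(p)=\frac{\lambda}{2\pi^2}\int\frac{d^3k\;\Phi(k)}{(1+k^2)|\mathbf p-\mathbf k|^2}. \tag{5}$$

This is the Coulomb problem in momentum space [11]. The Fourier transform of $\Phi/(1+p^2)$ obeys $(-\nabla^2+1-\lambda/r)\psi=0$, whose positive solution is $e^{-r}$, at $\lambda=2$. The arguments of Sec. II apply to this single mode, and its $\lambda_c(\Lambda)$ decreases to $2$.

In terms of the variable $\alpha'=\alpha T$ of Ref. [3], the threshold is therefore

$$T_c^{(0)}=\frac{(3+\xi)\alpha'}{2\pi}.$$

For $\xi=0$ and $\alpha'=1/4\pi$, this is $3/8\pi^2=0.037995$. It agrees to $0.3\%$ with the value $0.037915$ reported there. (The angle-integrated equation printed in Ref. [3] has an extra factor $1/2$, which is absent from its Matsubara equation.)

## IV. Summing over Matsubara frequencies

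### A. The critical coupling

In position space, with $x=(\tau,\mathbf r)$, the operator $\mathcal K$ is multiplication by

$$W=\sum_n\frac1{(\tau+n\pi)^2+r^2}=\frac{h}{\varrho^2},\qquad h=\frac{\sinh2r}{2r},\qquad \varrho^2=\sinh^2r+\sin^2\tau .$$

An even antiperiodic function vanishes at $\tau=\pm\pi/2$. We may therefore work in the slab $|\tau|<\pi/2$ with Dirichlet conditions.

Introduce conformal coordinates by $\tanh[(r+i\tau)/2]=e^{-t+i\theta}$. They map the half strip $r>0$, $|\tau|<\pi/2$ onto $t>0$, $|\theta|<\pi/2$. They satisfy

$$|\nabla t|^2=\varrho^{-2},\qquad \sinh t=\frac{\cos\tau}{\varrho},\qquad \tanh r=\frac{\cos\theta}{\cosh t}.$$

Consider $\psi_*=\sinh t$. Since $t$ is harmonic in $(r,\tau)$, we have $(\partial_r^2+\partial_\tau^2)\psi_*=\psi_*/\varrho^2$. Direct differentiation gives $(2/r)\partial_r\psi_*=-2W\psi_*$. Hence the four-dimensional Laplacian obeys the exact relation

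$$-\Delta\psi_*=(2W-\varrho^{-2})\psi_* . \tag{6}$$

A positive solution yields a Hardy inequality by the ground state substitution; see [12] for this method and for periodic arrays of poles. Integrating by parts,

$$\int|\nabla\psi|^2-\int(2W-\varrho^{-2})\psi^2=\int\psi_*^2\,|\nabla(\psi/\psi_*)|^2\ge0. \tag{7}$$

We first take smooth $\psi$ supported away from the origin and the walls. The inequality then extends to $H^1_0$, because a point has zero capacity.

Now let $\hat\psi=\chi\Phi/K^2$. Since $\chi^2\le\chi$, we have $\int|\nabla\psi|^2\le\lambda_c\int W\psi^2$. But $h>1$ for $r>0$, so $2W-\varrho^{-2}>W$. Equation (7) gives

$$\lambda_c(\Lambda)>1\quad\text{for every }\Lambda. \tag{8}$$

### B. The linear equation without cutoff

For $u=r\psi$, the equation $-\Delta\psi=\lambda W\psi$ becomes

$$(H-\nu^2)u=\lambda Uu,\qquad H=-\partial_t^2-\partial_\theta^2-1,\qquad U=h-1. \tag{9}$$

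We impose Dirichlet conditions, take $u$ even in $\theta$, and use $\langle f,g\rangle=(2/\pi)\iint fg\,dt\,d\theta$. Note that $0\le U\le\sinh^2r\le1/\sinh^2t$.

On the mode $\cos(2j+1)\theta$, the operator $H$ acts as $-\partial_t^2+4j(j+1)$. Let $G_\nu$ be the Green function of $H-\nu^2$ given by $\sin(\nu t_<)\cos(\nu t_>)/\nu$ for $j=0$, and by the resolvent for $j\ge1$. Put $A_\nu=U^{1/2}G_\nu U^{1/2}$. Equation (7) reads $H\ge2U$, so

$$0\le A_0\le\tfrac12 .$$

Moreover, $\|A_\nu-A_0\|=O(\nu^2)$. For $j=0$, the two Green functions differ by at most $\nu^2t(1+t)\,t'(1+t')$, and $U^{1/2}t(1+t)$ is square integrable. For $j\ge1$, we have $0\le G_\nu-G_0\le\nu^2G_0/(8-\nu^2)$.

For small $\nu$, we can therefore solve

$$u_\nu=v_\nu+\lambda G_\nu Uu_\nu,\qquad v_\nu=\cos\theta\,\sin(\nu t)/\nu,$$

by a Neumann series, with $U^{1/2}u_\nu$ bounded in $L^2$. At large $t$, the source $Uu_\nu$ is $e^{-t}$ times a function bounded in $L^2$. The explicit Green functions and elliptic regularity then give

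$$u_\nu=\cos\theta\Big[\frac{\sin\nu t}{\nu}+t_\nu\cos\nu t\Big]+O(e^{-t}), \tag{10}$$

with the same bound on derivatives of the remainder. Here $t_\nu=\lambda\langle v_\nu,Uu_\nu\rangle=t_0+O(\nu^2)$, where

$$t_0=\langle b,(1-A_0)^{-1}b\rangle=\sum_{n\ge0}\langle b,A_0^nb\rangle,\qquad b=U^{1/2}\,t\cos\theta . \tag{11}$$

The series converges at least as fast as $2^{-n}$. All estimates here and below are uniform for small $\nu$.

By odd reflection at the boundaries, $\psi_\nu=u_\nu/r$ is smooth and antiperiodic away from $x=0$. It decays exponentially as $r\to\infty$, because its energy there is finite, $W\to0$ and $-\partial_\tau^2\ge1$.

Near $x=0$, we have $t=\ln(2/|x|)+O(|x|^2)$ and $\cos\theta/r=|x|^{-1}[1+O(|x|^2)]$. Equation (10) therefore says that, up to a factor tending to one,

$$\psi_\nu=\frac{\sin[\nu\ln(R_\nu/|x|)]}{\nu|x|}+e(x),\qquad R_\nu=2e^{t_0}[1+O(\nu^2)],$$

with $|\partial^je|\le\text{const}\,|x|^{-j}$. This singularity is too weak to produce a delta source.

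After localization near the origin, $e$ has a Fourier transform $O(P^{-4})$. The transform of $|x|^{-1-i\nu}$ is

$$\pi^2\,2^{3-i\nu}\,\frac{\Gamma(\frac{3-i\nu}2)}{\Gamma(\frac{1+i\nu}2)}\,P^{-3+i\nu},$$

and its coefficient has phase $\nu(\ln2+\gamma-1)+O(\nu^3)$. The smooth remaining pieces have rapidly decreasing transforms.

After normalization, $M_\nu\propto P^2\hat\psi_\nu$ thus solves $M_\nu=\lambda\mathcal K[M_\nu/K^2]$ exactly, and

$$M_\nu=N_\nu+O(P^{-2}),\qquad N_\nu=\frac{\sin[\nu\ln(P/\kappa_\nu)]}{\nu P},\qquad \frac1{\kappa_\nu}=4e^{\gamma-1+t_0}[1+O(\nu^2)]. \tag{12}$$

### C. The critical temperature

We now restore the cutoff and build comparison functions for the test (4). Let $\mathcal K_0$ be the zero temperature version of $\mathcal K$. For radial $f$,

$$\mathcal K_0[f](P)=\frac12\int_0^\infty\frac{f(K)K^3\,dK}{\max(P^2,K^2)} .$$

Put $\sigma=\ln(P/\Lambda)$, and let primes denote $\sigma$ derivatives. Consider

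$$y''=(1-\lambda\chi)y. \tag{13}$$

If $y$ solves it and is bounded as $P\to0$, then $N=y/P$ satisfies

$$N-\lambda\mathcal K_0[\chi N/K^2]=m,\qquad m=N(\infty).$$

Indeed, the left side is radial, harmonic and $o(P^{-2})$ at the origin, hence constant. In the same way, $N_\nu=\lambda\mathcal K_0[N_\nu/K^2]$.

Let $Z_\nu$ be the solution of Eq. (13) that equals $e^{-\sigma}$ for $\sigma>0$. The function $Z_0$ is positive, decreasing and convex. For $\sigma\le\ln a$ it has the form $c_0(\sigma_\chi-\sigma)$, with $c_0>0$. This defines $\sigma_\chi$, and a sharp cutoff gives $\sigma_\chi=1$. For small $\nu$ and $\sigma\le\ln a$,

$$Z_\nu=c_\nu\sin[\nu(\sigma_\nu-\sigma)]/\nu,\qquad \sigma_\nu=\sigma_\chi+O(\nu^2),\qquad c_\nu\to c_0 .$$

For $\eta=\pm\nu^2$, choose $\Lambda=\Lambda_\pm$ by

$$\nu\,[\ln(\Lambda/\kappa_\nu)+\sigma_\nu+\eta]=\pi. \tag{14}$$

Then $PN_\nu=\sin[\nu(\sigma_\nu+\eta-\sigma)]/\nu$. Let $N=y/P$ be the solution that coincides with $N_\nu$ for $P<a\Lambda$. Evaluating the Wronskian $y'Z_\nu-yZ_\nu'$ on both sides of the cutoff region gives

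$$m=\frac{c_\nu\sin\nu\eta}{2\nu\Lambda}.$$

Our comparison function is $F=M_\nu+N-N_\nu$. The equations for its three terms imply

$$F-\lambda\mathcal K\Big[\frac{\chi F}{K^2}\Big]=m+\lambda(\mathcal K-\mathcal K_0)\Big[\frac{N_\nu-\chi N}{K^2}\Big]+\lambda\mathcal K\Big[\frac{(1-\chi)(M_\nu-N_\nu)}{K^2}\Big]. \tag{15}$$

A Riemann sum differs from its integral by at most the spacing times the total variation. Applying this to the frequency sum at fixed $\mathbf k$ gives

$$|(\mathcal K-\mathcal K_0)[f](P)|\le\text{const}\int d^4K\Big(\frac{|\nabla f|}{|P-K|^2}+\frac{|f|}{|P-K|^3}\Big),$$

where $|\nabla f|$ includes any jumps.

In the second term of Eq. (15), $f=\Lambda^{-3}g(K/\Lambda)$. The function $g(s)$ vanishes for $s<a$, has locally bounded variation, and decays like $s^{-3}\ln s$, with one more power for its derivative. By scaling, this term is $O(\Lambda^{-2})$. The last term is bounded by a multiple of $\mathcal K[K^{-4}\mathbf 1_{K\ge a\Lambda}]$, which is also $O(\Lambda^{-2})$ by the same estimate.

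Now $|m|$ is of order $\nu^2/\Lambda$, while $\Lambda$ is of order $e^{\pi/\nu}$. Hence, for small $\nu$, Eq. (15) has the sign of $\eta$ for all $P\le\Lambda$.

There is also a fixed $P_0>1$ such that $F>0$ for $P_0\le P\le\Lambda$. Indeed, $F=N+O(P^{-2})$, and $PN$ has a positive lower bound there. For $P<a\Lambda$ this follows from the sine formula, and for $a\Lambda\le P\le\Lambda$ from $y\to Z_0/c_0$.

For $\eta<0$, the positive part of $F$ satisfies the first inequality in (4). Therefore $\lambda\ge\lambda_c(\Lambda_-)$.

For $\eta>0$, the negative part of $F$ satisfies that inequality and is supported in $P<P_0$. If it were nonzero, the test with cutoff $P_0/a$ would give $\lambda\ge\lambda_c(P_0/a)$. By Eq. (8), this fails for small $\nu$. Thus $F\ge0$, and the second inequality gives $\lambda\le\lambda_c(\Lambda_+)$.

It follows that $\lambda_c(\infty)=1$, which completes (i). The critical cutoff lies between $\Lambda_+$ and $\Lambda_-$, whose ratio is $1+O(\nu^2)$. Restoring units in Eqs. (12) and (14) gives the asymptotic formula (1).

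## V. Comparison with QED at zero temperature

The vacuum scaling law is due to Miransky [2]. We derive it with the same cutoff profile in order to fix its normalization.

Take a positive $O(4)$ symmetric solution; these are obtained for $\lambda>1$ by shooting in $\Lambda/M_0$. In units $M_0=1$, the function $y=PM$ obeys

$$y''=(1-\lambda\chi)y+\lambda\chi Vy,\qquad V=\frac{M^2}{P^2+M^2}, \tag{16}$$

with $y'=-y$ at $P=\Lambda$. Since $M$ decreases, $V\le P^{-2}$.

First, $\Lambda\to\infty$ as $\nu\to0$. The integral equation at $P=0$ gives $\Lambda\ge4/\lambda$. A finite limit point is impossible, because at $\lambda=1$ Eq. (16) makes $y$ convex and increasing, contrary to the boundary condition.

Write $y'/y=\nu\cot\nu D$, with $0<\nu D<\pi$. For $P<a\Lambda$,

$$D'=1-\lambda V\,\frac{\sin^2\nu D}{\nu^2}. \tag{17}$$

For $P\ge1$ we have $D\le\text{const}+\ln P$, so the last term has a uniform integrable bound. Dominated convergence gives $D(a\Lambda)=\ln(a\Lambda)+\delta+o(1)$, where

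$$\delta=\lim_{P\to\infty}\,(y/y'-\ln P)\quad\text{for }\lambda=1,\ \chi=1,\ M(0)=1. \tag{18}$$

In the cutoff region $V=O(\Lambda^{-2})$, so $y'/y=Z_\nu'/Z_\nu+o(1)$. This gives $D(a\Lambda)=\pi/\nu-\sigma_\chi+\ln a+o(1)$. Equating the two expressions,

$$M_0=e^\delta\,\Lambda e^{\sigma_\chi-\pi/\nu}[1+o(1)].$$

The cutoff factor is the same as in Eq. (1), and the limit in Eq. (2) follows.

## VI. Bounds on the constants

### A. The thermal constant

Write $S=\sinh r$ and $C=\cosh r$. By Eq. (6), the function $u_*=r\sinh t$ satisfies $Hu_*=2Uu_*$. It has finite energy and tends to $\cos\theta$ as $t\to\infty$, so $u_*=2G_0Uu_*$.

Thus $U^{1/2}u_*$ is an eigenvector of $A_0$ with eigenvalue exactly $1/2$. Letting $t\to\infty$ in the same relation gives $\langle b,U^{1/2}u_*\rangle=1/2$. Using $\int d\tau\cos^2\tau/\varrho^4=\pi/(2S^3C)$, we also find

$$\langle u_*,Uu_*\rangle=\int_0^\infty\Big[\frac{d}{dr}\frac{r^2}{2S^2}+\frac{r^2}{SC}\Big]dr=\frac78\zeta(3)-\frac12 .$$

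The squared projection of $b$ on this eigenvector is therefore $J=2/[7\zeta(3)-4]=0.45306\ldots$

We next show that $A_0\le3/11$ on the orthogonal complement. Put $u=u_*v$ and change variables by $\tan\tau=\tanh r\tan\varphi$. Define

$$w=\frac{r^2}{SC},\qquad Y(r)=\frac{U}{S^2}=\frac1r\frac{d}{dr}(r\coth r),\qquad d\Omega=\frac2\pi\cos^2\varphi\,d\varphi .$$

Then

$$\langle u,Uu\rangle=\iint v^2\,Yw\,dr\,d\Omega,\qquad E\equiv\langle u,(H-2U)u\rangle=\iint\frac{C^2(v_r^2+v_\tau^2)}{S^2+\cos^2\varphi}\,w\,dr\,d\Omega .$$

The first measure is a product. In the new variables,

$$\partial_\varphi\tau=\frac{SC}{S^2+\cos^2\varphi},\qquad \partial_r\tau=\frac{\sin\varphi\cos\varphi}{S^2+\cos^2\varphi}.$$

By the Cauchy-Schwarz inequality, $E$ therefore dominates each of $\iint(\partial_\varphi v)^2w\,dr\,d\Omega$ and $\iint(\partial_rv)^2w\,dr\,d\Omega$, with derivatives taken in $(r,\varphi)$.

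The series $Y=\sum_{n\ge1}4\pi^2n^2/(r^2+\pi^2n^2)^2$ shows that $Y$ decreases from $2/3$. Convexity of $r\coth r$ shows that $rY$ increases to $1$. Hence $Y\le\bar Y\equiv1/\max(3/2,r)$.

The Poincaré constant of $d\Omega$ on even functions is $8$, attained by $\cos3\varphi/\cos\varphi$. Since $Y\le2/3$, the integrated variance in $\varphi$ is at most $E/12$.

For the radial variance we use a test function, following Chen and Wang [13]. Let $f=(2r\coth2r-3)/\bar Y$, so that $f\bar Yw=-d(rw)/dr$. The monotonicity of $Y$ and $rY$, used on either side of $r=3/2$, gives

$$df/dr\ge6Y(3)\,r>1.95\,r .$$

Let $r_0$ be the zero of $f$. For any $g$,

$$[g(r)-g(r_0)]^2\le f(r)\int_{r_0}^r\frac{(dg/dr)^2}{df/dr}.$$

Integrating against $\bar Yw$ and exchanging the integrals bounds the variance of $g$ by $(1/1.95)\int w\,(dg/dr)^2dr$.

For a product measure, the variance is at most the sum of the two partial variances. It is therefore at most $(1/12+1/1.95)E<3E/5$. For $\langle u,Uu_*\rangle=0$, this gives $\langle u,Hu\rangle\ge\frac{11}3\langle u,Uu\rangle$, as claimed.

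With $I=\|b\|^2$, the spectral theorem now yields

$$I+J\le t_0\le2J+\tfrac{11}{8}(I-J). \tag{19}$$

It remains to evaluate $I$. In the variable $s=\cos\theta/\cosh t$,

$$h=\frac{s}{(1-s^2)\operatorname{artanh}s}=\sum_{k\ge0}c_ks^{2k},\qquad c_k=\int_0^\infty\frac{\tanh^{2k}z}{z^2+\pi^2/4}\,dz .$$

The integral comes from Cauchy's formula around the cuts $|s|\ge1$. It shows that $c_k$ is positive, decreasing and convex. The values follow from $\sum_{j=0}^kc_j/(2k-2j+1)=1$.

Integrating term by term gives $I=\sum_{k\ge1}c_kd_k$, where

$$d_k=\frac2\pi\int\cos^{2k+2}\theta\,d\theta\int_0^\infty\frac{t^2\,dt}{\cosh^{2k}t}=\frac14\Big(\frac1k+\frac1{k+1}\Big)\sum_{j\ge k}\frac1{j^2}.$$

These coefficients satisfy $d_k>1/2k^2$. Euler's sum $\sum_kk^{-1}\sum_{j\ge k}j^{-2}=2\zeta(3)$ gives $\sum_kd_k=\zeta(3)-1/4$. The first values are:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
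| $c_k$ | 0.666667 | 0.577778 | 0.531217 | 0.501023 | 0.479226 | 0.462438 |
| $d_k$ | 0.616850 | 0.134361 | 0.057595 | 0.031930 | 0.020288 | 0.014031 |

These six terms contribute between $0.55166$ and $0.55168$. By monotonicity, the rest is less than $0.46244\times0.07701$. By convexity, it exceeds

$$\sum_{k=7}^{33}\frac{0.4624-0.0168(k-6)}{2k^2}>0.02106 .$$

Hence $0.5727<I<0.5873$, and Eq. (19) gives $1.025<t_0<1.091$. For a sharp cutoff, the prefactor $4e^{\gamma+t_0}/\pi$ lies between $6.32$ and $6.76$.

### B. The vacuum constant

At $\lambda=1$, the vacuum equation is $-\Delta_PM=M/(P^2+M^2)$, with $M(0)=1$. We compare $M$ with

$$m_q=\Big(\frac{1+\beta P^2}{1+q^2P^2}\Big)^{1/2},\qquad \beta=2q-1 .$$

Differentiation shows that $\Delta_Pm_q/m_q+1/(P^2+m_q^2)$ has the sign of $\Pi_q(P^2)$, where

$$\Pi_q(z)=(1+\beta z)^2(1+q^2z)^3-(1-q)^2[4+(3\beta+q^2)z](1+qz)^2 .$$

For $z>0$,

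$$\Pi_{1/2}=-\tfrac5{16}z-\tfrac18z^2<0,\qquad \Pi_{0.53}>0.116-0.076z-0.015z^2+0.025z^3>0 .$$

Now use

$$\frac d{dP}\Big[P^3m_q^2\frac d{dP}\frac M{m_q}\Big]=-P^3Mm_q\Big[\frac{\Delta_Pm_q}{m_q}+\frac1{P^2+M^2}\Big].$$

The expansion at $P=0$ gives $m_{1/2}\le M\le m_{0.53}$ for small $P$. The identity then propagates both inequalities to all $P$.

Consequently, $V$ lies between the corresponding potentials $V_q=(1+\beta P^2)/(1+qP^2)^2$. The regular solution of $y''=V_qy$ is

$$y=z^{1/2}\,{}_2F_1\Big(1-\frac1{2\sqrt q},\,1+\frac1{2\sqrt q};\,2;\,z\Big),\qquad z=\frac{qP^2}{1+qP^2}.$$

Its logarithmic expansion at $z=1$ gives the constant in Eq. (18) as

$$\delta(q)=\frac12\ln q+\sum_{n\ge1}\frac1{n(4qn^2-1)} .$$

By Eq. (17) at $\nu=0$, a larger $V$ gives a smaller $\delta$. Therefore

$$0.679<\delta(0.53)\le\delta\le\delta(1/2)<0.765 .$$

Together with the bounds on $t_0$, this gives the interval in Eq. (2).

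## VII. Conclusions

We have determined the phase boundary of the bare vertex SDE of qQED with all Matsubara frequencies. The higher frequencies change the conclusions of Ref. [3] in two ways.

First, they lower the critical coupling from $2\pi/(3+\xi)$ to $\pi/(3+\xi)$. At fixed $\alpha'=\alpha T$ and infinite cutoff, the critical temperature becomes $(3+\xi)\alpha'/\pi$, twice the zeroth mode value.

Second, the transition is controlled by the ultraviolet. At fixed $\alpha>\alpha_c$, the critical temperature is proportional to the cutoff, and for $\alpha\le\alpha_c$ the heat bath generates no mass. A finite $T_c$ survives the removal of the cutoff only as $\alpha\to\alpha_c$. In that limit it exceeds the vacuum mass by $8\%$ to $26\%$. The corresponding BCS ratio is $e^\gamma/\pi\approx0.57$ [9].

These results concern the truncation of Ref. [3]. We have not treated the wave function renormalization, screening or vertex corrections, which can change the constants and the gauge dependence. The argument that excludes a mass above $T_c$ does, however, hold for any scalar gap equation whose kernel lies between zero and the bare one and whose denominator is at least $K^2+M^2$. For all such equations, our $T_c$ is an upper bound. Extending the scaling law to the coupled equations for the full propagator remains open.

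## References

[1] T. Maskawa and H. Nakajima, Prog. Theor. Phys. **52**, 1326 (1974); R. Fukuda and T. Kugo, Nucl. Phys. B **117**, 250 (1976).

[2] V. A. Miransky, Nuovo Cim. A **90**, 149 (1985); C. N. Leung, S. T. Love and W. A. Bardeen, Nucl. Phys. B **273**, 649 (1986).

[3] A. Ayala and A. Bashir, hep-ph/0301225.

[4] K.-I. Kondo and K. Yoshida, Int. J. Mod. Phys. A **10**, 199 (1995).

[5] K. Fukazawa, T. Inagaki, S. Mukaigawa and T. Muta, Prog. Theor. Phys. **105**, 979 (2001).

[6] Y. Fueki, H. Nakkagawa, H. Yokota and K. Yoshida, Prog. Theor. Phys. **110**, 777 (2003).

[7] H. Kohyama, arXiv:1508.03463.

[8] M. Järvinen and F. Sannino, arXiv:1009.5380; J. Braun, C. S. Fischer and H. Gies, arXiv:1012.4279.

[9] C. Hainzl, E. Hamza, R. Seiringer and J. P. Solovej, Commun. Math. Phys. **281**, 349 (2008); C. Hainzl and R. Seiringer, arXiv:0801.4159. For the related Eliashberg equations, see D. Rens, arXiv:2611.21773, and references therein.

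[10] A. Roberts, arXiv:2601.11752.

[11] V. Fock, Z. Phys. **98**, 145 (1935).

[12] B. Devyver, M. Fraas and Y. Pinchover, J. Funct. Anal. **266**, 4422 (2014); C. Cazacu and A. Marica, arXiv:1912.02391.

[13] M.-F. Chen and F.-Y. Wang, Trans. Amer. Math. Soc. **349**, 1239 (1997).
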